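# The Flavour Content of the Low-Energy Solar Neutrino Flux from Angular Moments of the Recoil Electrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that neutrino-electron scattering can determine the flavour content of the low-energy solar neutrino flux with no assumption about the neutrino spectra and no reconstruction of the neutrino energy. The recoil energy spectrum and the quadrupole of the recoil directions obey a sum rule which vanishes for every $\nu_e$ spectrum, is negative for $\bar\nu_e$, and is positive for $\nu_{\mu,\tau}$ at $pp$ energies. It is exact at finite angular resolution, and a variant of it cancels any stationary background. At representative $pp$ energies it needs at most 7% more events than the best possible test if directions are measured perfectly, and at most twice as many at $15^\circ$ resolution. We also prove that the energy spectrum alone cannot do this, and that three angular moments determine everything an ideal unpolarised detector could determine about an arbitrary mixture of neutrinos and antineutrinos.

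## 1 Introduction

The appearance of $\nu_{\mu,\tau}$ in the solar neutrino flux was established by SNO for $^8$B neutrinos [1]. Almost all solar neutrinos, however, have energies below 1 MeV. They have been observed through scattering on electrons by Borexino [2] and XENONnT [3], with a further indication from PandaX-4T [4]. These rates become a flavour composition only when an assumed flux, or another experiment, is added.

A direct test was proposed by Séguinot *et al.* [5] and by de Gouvêa and Murayama [6, 7]. At fixed neutrino energy, different species give differently shaped recoil spectra. Ref. [7] showed that Borexino and the proposed HELLAZ detector could use this to see a $\nu_{\mu,\tau}$ component, mainly at small survival probability $P_{ee}$, and to exclude a $\bar\nu_e$ component (see also [8]). That analysis neglects backgrounds and admits one conversion mode at a time. For $pp$ neutrinos it also requires the neutrino energy to be reconstructed to 5–12% in each event, and $P_{ee}$ to be constant in each energy bin.

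Later flavour studies mostly rely on the Standard Solar Model (SSM). Kelly *et al.* [9] find that Borexino's $^7$Be data allow a vanishing $\nu_{\mu,\tau}$ flux at $1\sigma$. They disfavour it by $\Delta\chi^2\simeq4$ with a fixed normalisation and a 5% prior on the $\nu_e$ fraction. Brdar and Xu [10] study the separation of $\nu_\mu$ from $\nu_\tau$ with fluxes known to 1%. A flux-independent alternative exists, but it needs polarised target electrons [11].

Meanwhile, directional gas detectors are again being developed [12, 13], with projected angular resolutions of $10^\circ$–$30^\circ$. A resolution of $15^\circ$ already gives an error of about 30% on the energy of a typical $pp$ neutrino. The events can then no longer be sorted into the energy bins of [7].

In this paper we remove all four assumptions of [7] listed above. We allow any mixture of $\nu_e$, $\bar\nu_e$, $\nu_{\mu,\tau}$, $\bar\nu_{\mu,\tau}$ and sterile $\nu_s$, each with its own unknown spectrum. We construct event weights whose mean values isolate the flavour content exactly, at finite angular resolution and in the presence of backgrounds of unknown shape. We also determine what no such experiment can measure. All results are analytic; we analyse no data.

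Several of our tools are familiar. Recoil spectra have been inverted to obtain a single neutrino spectrum [14, 15]. Inference without an assumed spectrum is standard in dark matter searches [16] and has been applied to reactor neutrinos [17]. The treatment of angular smearing by Legendre moments goes back to [18], and the construction of zero-mean weights by integration by parts to Stein [19]. To our knowledge, the sum rule of Sec. 3 and the results of Sec. 4 are new.

Sec. 2 sets out the recoil distributions and the detector model. Sec. 3 derives the sum rule and its statistical cost. Sec. 4 treats sterile neutrinos and antineutrinos, and Sec. 5 contains our conclusions.

## 2 Recoil Electron Energy and Angular Distributions

In this section we fix the notation and explain which observables survive angular smearing and backgrounds. We set $m_e=1$, write $\nu_x$ for $\nu_\mu$ or $\nu_\tau$, and take $s\equiv\sin^2\theta_W=0.231$. As in [7], we work at tree level with free, unpolarised electrons at rest. For neutrino energy $E$ and recoil kinetic energy $T$ [20],

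$$
\frac{d\sigma_\alpha}{dT}=\frac{2G_F^2}{\pi}S_\alpha,\qquad S_\alpha=A^2+B^2\Big(1-\frac TE\Big)^2-AB\frac{T}{E^2}, \tag{1}
$$

with the couplings of Table 1.

**Table 1.** Couplings in Eq. (1).

| | $\nu_e$ | $\bar\nu_e$ | $\nu_x$ | $\bar\nu_x$ |
|---|---|---|---|---|
| $A$ | $s+\frac12$ | $s$ | $s-\frac12$ | $s$ |
| $B$ | $s$ | $s+\frac12$ | $s$ | $s-\frac12$ |

The angle $\theta$ between the electron and the incoming neutrino satisfies

$$
u\equiv1+\frac1E=U(T)\cos\theta,\qquad U(T)=\sqrt{1+2/T}. \tag{2}
$$

The largest recoil energy is $T_m=2E^2/(1+2E)=2/(u^2-1)$. Hence

$$
z\equiv\frac{T}{T_m}=1-\Big(1+\frac T2\Big)\sin^2\theta . \tag{3}
$$

Although $E$ is a singular function of the recoil angle, $u$ and $z$ are polynomials in $\cos\theta$. Our method rests on this fact.

Let $y=T/E$, $Y=T_m/E$ and $v=1-Y=1/(1+2E)$. Then Eq. (1) gives

$$
\begin{aligned}
S_e&=a_0-s(2s+v)z+s^2Y^2z^2, & a_0&=2s^2+s+\tfrac14,\\
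S_x&=S_e-\Delta, & \Delta&=2s(1-vz),\\
S_{\bar e}&=S_e-(s+\tfrac14)\,y(2-y), &&\\
S_{\bar x}&=S_x-\epsilon\,(S_e-S_{\bar e}), & \epsilon&=\frac{1-4s}{1+4s}\simeq0.04 .
\end{aligned} \tag{4}
$$

At the endpoint $z=1$ one has $S_e=(\frac12+sY)^2$.

We consider a detector which measures $T$ above a threshold $T_0$, together with a smeared direction at angle $\theta'$ to the incoming neutrino. The deflection $\gamma$ between the true and measured directions may have any distribution at each $T$. We assume that it does not depend on the true direction and is azimuthally symmetric about it. The addition theorem for Legendre polynomials then gives [18]

$$
\mathbb E\big[P_\ell(\cos\theta')\,\big|\,T,\theta\big]=g_\ell(T)P_\ell(\cos\theta),\qquad g_\ell=\mathbb E\,P_\ell(\cos\gamma). \tag{5}
$$

The few $g_\ell$ that we use must be known from calibration and bounded away from zero. A known efficiency depending on $T$ can be divided out. We return to the energy resolution at the end of Sec. 3.

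Given a finite sum $w=\sum_\ell w_\ell(T)P_\ell(\cos\theta)$, assign to each event the weight $\tilde w=\sum_\ell (w_\ell/g_\ell)P_\ell(\cos\theta')$. By Eq. (5),

$$
\mathbb E\sum_{\rm events}\tilde w=\mathcal N\sum_\alpha\int dE\,\phi_\alpha(E)\,R_\alpha[w](E),\qquad R_\alpha[w]=\int_{T_0}^{T_m}w\,S_\alpha\,dT . \tag{6}
$$

Here $\phi_\alpha$ are the fluxes, which may contain lines. The constant $\mathcal N$ is $2G_F^2/\pi$ times the number of electrons times the live time, and the last integral is taken at fixed $E$. The angular resolution has dropped out.

An isotropic background contributes nothing to Eq. (6) if $w$ has no monopole. If $w$ contains only odd $\ell$, more is true. Reversing the direction of the Sun reverses the weight of any track fixed in the laboratory. Any stationary background therefore cancels on average, whatever its distribution in energy and direction, provided opposite solar directions receive equal exposure. The band of directions swept out by the Sun in a year is symmetric under reversal, so this can be arranged by weighting the live time.

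## 3 A Sum Rule for the $\nu_{\mu,\tau}$ Component

In this section we construct an appearance signal which uses only $\ell=0$ and $\ell=2$. Fix any threshold $\frac1{10}\le T_0\le\frac12$. The lowest value, 51 keV, is essentially the HELLAZ threshold used in [7]. Define

$$
W=\Big(2-\frac{T_0}{T}\Big)\Big[1-\Big(1+\frac T2\Big)\sin^2\theta\Big]-1+f(T). \tag{7}
$$

*There is a function $f$, defined by Eq. (12) below and lying between 0 and 0.12, such that for every neutrino energy above threshold*

$$
R_e[W]=0,\qquad R_{\bar e}[W]<0,\qquad\text{and, if }E\le m_e,\quad R_x[W]>0 . \tag{8}
$$

Since $R_{\bar x}=R_x+\epsilon R_{\bar e}\le R_x$, Eq. (6) then gives the sum rule

$$
\mathbb E\sum_{\rm events}\tilde W\ \le\ \mathcal N\int dE\,(\phi_x+\phi_{\bar x})\,R_x[W], \tag{9}
$$

with equality if there are no antineutrinos. No mixture of $\nu_e$, $\bar\nu_e$ and $\nu_s$, with any spectra, can make the left side positive. The events form a Poisson process, so the variance of the sum is estimated by $\sum\tilde W^2$, again without a model.

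The weight $W$ is even in $\cos\theta$, so the head of a track need not be distinguished from its tail. If it can be, one may use $uW=U(T)\cos\theta\,W$ instead. Because $u$ is constant at fixed $E$, we have $R_\alpha[uW]=uR_\alpha[W]$, and Eq. (8) still holds. This weight contains only $\ell=1,3$, so it also cancels stationary backgrounds.

We now prove Eq. (8). Write $W=W_0+f$, $z_0=T_0/T_m$ and $L=1-z_0$. At fixed $E$,

$$
W_0=2z-1-z_0=-\partial_T\big[(T-T_0)(1-z)\big].
$$

The bracket vanishes at both ends of the recoil range. Integrating by parts, we find for any quadratic polynomial $Q(z)$

$$
\int_{T_0}^{T_m}W_0\,Q\,dT=\frac{T_mL^3}{6}\,Q'\Big(\frac{1+z_0}{2}\Big). \tag{10}
$$

Using $Y^2z_0=2T_0v$, the condition $R_e[W]=0$ becomes

$$
\int_{T_0}^{T_m}fS_e\,dT=G\equiv\frac{T_mL^3}{6}D,\qquad D=s(s+cv-sv^2),\qquad c=1+2s-2sT_0 . \tag{11}
$$

Both sides vanish at $T_m=T_0$. Eq. (11) is therefore equivalent to its derivative with respect to $T_m$,

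$$
f(T_m)=\frac{1}{(\frac12+sY)^2}\left[G'(T_m)-\int_{T_0}^{T_m}f(T)\,\frac{\partial S_e}{\partial T_m}\,dT\right]. \tag{12}
$$

From Eq. (1),

$$
0\le\frac{\partial S_e}{\partial T_m}=\frac{2sT\,[s+\frac12+s(E-T)]}{T_m^2(1+E)}\le\frac{2T}{T_m^2}\,\kappa,\qquad \kappa=s\Big(s+\frac{v}{1+v}\Big).
$$

For $T_m\ge\frac1{10}$ we have $v\le0.642$, so $\kappa\le0.144$ and $(\frac12+sY)^2\ge0.339$. The right side of Eq. (12) is thus a contraction in the supremum norm, with constant below 0.43. Iteration from $f=0$ converges to the unique bounded solution.

Next we bound $f$. Let $\rho(T)=(1-T_0/T)^2(1+2T_0/T)$, which increases from 0 to 1. We have $d(T_mL^3)/dT_m=\rho(T_m)$ and $T_m\,dv/dT_m=-Yv/(1+v)$. Since $L^3\le\rho(T_m)$ and $c>2sv$,

$$
\rho\,\Gamma\le6G'\le\rho D,\qquad \Gamma=D-s(c-2sv)\frac{Yv}{1+v}.
$$

Suppose that $0\le f\le0.12\rho$ on the right side of Eq. (12). The integral then lies between 0 and $0.12\rho\kappa$. The ratio $D/(\frac12+sY)^2$ is largest at the largest $v$ and smallest $T_0$, where it is below 0.72. So the result is at most $0.12\rho$. It is non-negative if $\Gamma\ge0.72\kappa$, and indeed

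$$
\begin{aligned}
\frac{1+v}{s}(\Gamma-0.72\kappa)&=0.28s-(0.72-0.28s)v+(2c+s)v^2-3sv^3\\
&\ge0.064-0.66v+2v^2>0 .
\end{aligned}
$$

Here we used $2c-2s\ge2$ for $T_0\le\frac12$, and the last quadratic has negative discriminant. The iteration therefore preserves the bounds, and

$$
0\le f(T)\le0.12\,\rho(T). \tag{13}
$$

For $\bar\nu_e$, Eq. (4) and $R_e=0$ give $R_{\bar e}=-(s+\frac14)\int W\,y(2-y)\,dT$. The function $y(2-y)$ is positive and increasing. The $W_0$ part of the integral is positive by Eq. (10), and the $f$ part is non-negative by Eq. (13). Hence $R_{\bar e}<0$.

For $\nu_x$ we find in the same way

$$
R_x=-\int W\Delta\,dT=\frac{T_mL^3}{6}\,2sv-\int f\Delta\,dT .
$$

If $E\le1$, then $v\ge\frac13$ and $s(2s+v)\le a_0v$. This implies $\Delta\le(2s/a_0)S_e\le0.787S_e$. By Eq. (11) and $D\le s(2s+v)$,

$$
R_x\ge\frac{sT_mL^3}{6}\,(1.213v-0.364)>0,
$$

which completes the proof of Eq. (8).

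We turn to the number of events required. Consider neutrinos of one energy, with a fraction $P_{ee}$ of $\nu_e$ and the rest $\nu_x$. Let $\langle\cdot\rangle$ and $\sigma$ denote means and standard deviations for pure $\nu_e$ events above threshold, and let $r=S_x/S_e$. The normalised recoil distribution is the $\nu_e$ one multiplied by $1+\eta$, where

$$
\eta=\frac{(1-P_{ee})(r-\langle r\rangle)}{P_{ee}+(1-P_{ee})\langle r\rangle}.
$$

For any weight with $\langle\tilde w\rangle=0$, the expected sum reaches three standard deviations of the pure $\nu_e$ hypothesis after

$$
N=\frac{9\langle\tilde w^2\rangle}{\langle\tilde w\eta\rangle^2}\ \ge\ N_*\equiv\frac{9}{\langle\eta^2\rangle} \tag{14}
$$

events, by the Cauchy–Schwarz inequality. This is the usual optimal-observable bound [21]. It is what the shape fit of [7] would approach with a known neutrino energy and arbitrarily fine bins.

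To compare $W$ with this bound, regard centred functions as vectors with inner product $\langle\cdot\,\cdot\rangle$. Let $\beta_1$ be the angle between $z$ and $r$. By Eq. (13), $\sigma_f\le0.06\rho$, with $\rho=\rho(T_m)$. Therefore $\sigma_W\ge2\sigma_z-0.06\rho$, and the angle between $W$ and $z$ is at most $\beta_2=\arcsin(0.03\rho/\sigma_z)$.

Smearing leaves $\langle\tilde W\eta\rangle$ unchanged. It adds variance only through the quadrupole, whose coefficient in $W$ is $q=(2-T_0/T)(2+T)/3$. From Eq. (5) and $P_2^2=\frac15+\frac27P_2+\frac{18}{35}P_4$, the variance of $P_2(\cos\theta')/g_2$ at fixed true direction is

$$
\frac{1}{g_2^2}\Big[\frac{1-g_4}{5}+\frac27(g_2-g_4)P_2-(g_2^2-g_4)P_2^2\Big].
$$

Let $V$ be the maximum of this expression. Combining these bounds,

$$
\frac{N}{N_*}\le\frac{1}{\cos^2(\beta_1+\beta_2)}\left[1+\frac{V\langle q^2\rangle}{(2\sigma_z-0.06\rho)^2}\right]. \tag{15}
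$$

For diffusive smearing with resolution $\theta_0$, $g_\ell=\exp[-\ell(\ell+1)\theta_0^2/4]$. This gives $V=0.080$ at $15^\circ$ and $V=0.38$ at $30^\circ$. The other inputs are elementary integrals over $z_0\le z\le1$, which we evaluated by three-point Gaussian quadrature. Table 2 gives the results.

**Table 2.** Inputs to Eq. (15) and the resulting bounds, for $T_0=51$ keV, $P_{ee}=0.55$ and no background.

| $E/m_e$ | 1/2 (255 keV) | 5/8 (319 keV) | 3/4 (383 keV) |
|---|---|---|---|
| $\langle r\rangle$ | 0.316 | 0.284 | 0.264 |
| $\sigma_r$ | 0.0365 | 0.0318 | 0.0266 |
| $\sigma_z$ | 0.173 | 0.205 | 0.224 |
| $\rho$ | 0.648 | 0.799 | 0.874 |
| $\beta_1,\ \beta_2$ | $5.0^\circ,\ 6.5^\circ$ | $6.1^\circ,\ 6.7^\circ$ | $7.2^\circ,\ 6.7^\circ$ |
| $\langle q^2\rangle$ | 1.02 | 1.24 | 1.43 |
| $N_*$ | $1.6\times10^4$ | $2.0\times10^4$ | $2.8\times10^4$ |
| $N/N_*$ at $\theta_0=0$ | $\le1.05$ | $\le1.06$ | $\le1.07$ |
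| $N/N_*$ at $\theta_0=15^\circ$ | $\le2.0$ | $\le1.9$ | $\le1.9$ |
| $N/N_*$ at $\theta_0=30^\circ$ | $\le5.4$ | $\le4.9$ | $\le4.8$ |

Three limitations should be noted. First, Table 2 refers to one neutrino energy at a time. For a spectrum, the signal and the variance are event-weighted averages. $^7$Be events add variance, as does a background cancelled by $uW$. The exposure is large in any case: five years at the HELLAZ rate quoted in [7] give about $9\times10^3$ events at this $P_{ee}$, fewer than $N_*$.

Second, the calibration must be good. At 319 keV the signal is $\langle W\eta\rangle\simeq0.009$, while $\langle qP_2\rangle\simeq0.58$. Keeping the bias below a fifth of the signal requires $g_2$ to about 0.3%. No other property of the angular response enters the mean.

Finally, exactness refers to the model of Sec. 2. Radiative and atomic corrections are not included, and a finite energy resolution can be corrected only order by order. Averaging $W$ over $T_0$ with a smooth positive density preserves the sum rule and makes the coefficients $h=w_\ell/g_\ell$ smooth, if $g_2$ is smooth. For an independent Gaussian relative energy error of width $\delta$, Taylor expansion shows that $h-\frac12\delta^2T^2h''$ has the required mean up to $O(\delta^4)$. Table 2 does not include the cost of this correction.

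## 4 Testing for Sterile Neutrinos and Antineutrinos

A significantly positive value of the sum in Eq. (9) excludes pure $\nu_e\leftrightarrow\nu_s$ conversion, pure $\nu_e\leftrightarrow\bar\nu_e$ conversion, and every combination of the two. In this section we show that directional information is necessary for this conclusion. We then determine what can be learned when all species are present together.

### 4.1 $\nu_e\leftrightarrow\nu_s$ and the Energy Spectrum Alone

*Suppose that $\phi_x\le\phi_e$, that $\phi_x/E^2$ is non-increasing, and that $\phi_x$ vanishes above $E=\frac56$ (426 keV). Then there is a flux of $\nu_e$ and $\nu_s$ only, with the same total at every energy, whose recoil energy spectrum above 51 keV is exactly the same.*

Apart from thermal broadening, the $pp$ spectrum is $E^2$ times a decreasing function, and it ends at 420 keV. It meets these conditions for any constant $P_{ee}\ge\frac12$, including the standard value 0.55. A non-directional detector with this threshold therefore cannot establish $\nu_{\mu,\tau}$ appearance in the $pp$ flux without restricting $P_{ee}(E)$. This remains true with unlimited statistics and an exactly known solar flux.

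To prove the statement, it suffices to find $\phi_s$ with $0\le\phi_s\le2\phi_x$ and

$$
\int\phi_sS_e\,dE=\int\phi_x\Delta\,dE\qquad\text{for all }T\ge\tfrac1{10}, \tag{16}
$$

where the integrals run over $T_m(E)\ge T$. The required $\nu_e$ flux is then $\phi_e+\phi_x-\phi_s\ge0$. Only energies $E\ge0.279$ enter.

Any admissible $\phi_x$ is a positive superposition of spectra equal to $E^2$ below some $E_1\le\frac56$ and zero above it. By linearity we need only treat these. Put $\phi_s=E^2n(E)$ for $E\le E_1$. Both sides of Eq. (16) vanish at $T=T_m(E_1)$, so we may replace the equation by its derivative in $T$. We have

$$
-\partial_TS_e=\frac{s}{E^2}\Big[s+\tfrac12+2s(E-T)\Big],\qquad-\partial_T\Delta=\frac{s}{E^2},\qquad T_m'(E)=Y(2-Y).
$$

The derivative at $T=T_m(E)$ thus reads

$$
n=b+\frac Hk,\qquad H(E)=\int_E^{E_1}\Big\{1-n(E')\big[s+\tfrac12+2s\big(E'-T_m(E)\big)\big]\Big\}dE', \tag{17}
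$$

where

$$
b=\frac{2sY}{(\frac12+sY)^2},\qquad k=\frac{E^2(\frac12+sY)^2}{sY(2-Y)} .
$$

This is a linear Volterra equation of the second kind, so it has a unique continuous solution. With $d=s+\frac12+sY$,

$$
-H'=1-db-\frac dkH-2s\,Y(2-Y)\int_E^{E_1}n\,dE' . \tag{18}
$$

The functions $b$, $d$ and $k$ increase with $E$. Table 3 lists the values we need.

**Table 3.** Coefficients of Eq. (18).

| $E$ | $b$ | $d$ | $k$ | $1-db$ |
|---|---|---|---|---|
| 0.279 | 0.487 | 0.814 | 0.195 | 0.603 |
| 1/2 | 0.610 | 0.847 | 0.547 | 0.484 |
| 5/6 | 0.695 | 0.875 | 1.453 | 0.391 |

Start at $E_1$, where $H=0$ and $n=b$, and lower $E$ for as long as $0\le n\le2$. The last term of Eq. (18) then has magnitude at most $4sY(2-Y)(\frac56-E)$. This is below 0.385, because $Y(2-Y)\le\frac34$ for $E\le\frac12$ and $Y(2-Y)\le1$ always. Hence $-H'>-dH/k$, so $H\ge0$ and $n\ge b>0$.

In the other direction, $-H'\le1-db-dH/k$. For $E\ge\frac12$ this gives $H\le0.484/3<0.162$, and so $n<1$. For $E\le\frac12$, wherever $H\ge0.162$ we have

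$$
-H'\le0.604-0.813\times0.162/0.547<0.364 .
$$

Thus $H\le0.162+0.364\times0.221<0.243$, and $n\le0.610+0.243/0.194<1.9$. The solution never reaches 0 or 2, which proves the statement.

There is no conflict with [7], where the neutrino energy is either reconstructed or fixed by the $^7$Be line. Sec. 3 shows that one additional multipole removes the ambiguity.

### 4.2 Arbitrary Mixtures, Model-independent Determination

By the last line of Eq. (4), the complete distribution of events depends on the four active fluxes only through

$$
F_e=\phi_e-\epsilon\phi_{\bar x},\qquad F_{\bar e}=\phi_{\bar e}+\epsilon\phi_{\bar x},\qquad F_x=\phi_x+\phi_{\bar x}. \tag{19}
$$

Assume that the fluxes vanish above some energy, and let $T_1$ be the corresponding maximum recoil energy.

*Let $\omega(E)$ be any smooth window supported strictly above the threshold energy. Each of the three integrals $\int\omega F_\beta\,dE$ has an exactly unbiased estimator of the form (6), with a bounded weight that uses only the multipoles in any one row of Table 4.*

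**Table 4.** Sets of multipoles which determine $F_e$, $F_{\bar e}$ and $F_x$.

| $\ell$ | Advantage |
|---|---|
| 0, 1, 2 | uses the lowest multipoles |
| 0, 2, 4 | needs no head-tail recognition |
| 1, 2, 3 | cancels any isotropic background |
| 1, 3, 5 | cancels any stationary background |

We first solve the problem for an ideal detector. In the basis $1$, $(1-y)^2$, $-T/E^2$, the function $S_\alpha$ has components $(A^2,B^2,AB)$. The difference $S_e-S_{\bar e}$ is proportional to $(1,-1,0)$. The pairs $(A^2+B^2,AB)$ for $\nu_e$ and $\nu_x$ are not proportional, because $AB$ has opposite signs. So $S_e$, $S_{\bar e}$ and $S_x$ are linearly independent, and the matrix $M_{\beta\gamma}=\int_{T_0}^{T_m}S_\beta S_\gamma\,dT$ is invertible. The smooth weight

$$
w(T,u)=\frac{\omega(E)}{\mathcal N}\sum_{\gamma=e,\bar e,x}(M^{-1})_{\beta\gamma}S_\gamma \tag{20}
$$

has expected sum $\int\omega F_\beta\,dE$. It is not a polynomial in $\cos\theta$, however, so Eq. (5) cannot yet be used.

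We now show that *every* smooth weight can be replaced by a low-order polynomial with the same response to every species at every energy. Define, at fixed $u$,

$$
\Psi(T,u)=\frac12\int_{T_0}^T(T-T')^2\,w(T',u)\,dT' .
$$

Then $w=\partial_T^3\Psi$, and $\Psi$ vanishes at $T_0$ together with its first two $T$ derivatives. Since $S_\alpha$ is quadratic in $T$, three integrations by parts leave only a boundary term:

$$
R_\alpha[w]=\Big[S_\alpha\,\partial_T^2\Psi-\partial_TS_\alpha\,\partial_T\Psi+\partial_T^2S_\alpha\,\Psi\Big]_{T=T_m}. \tag{21}
$$

The response therefore depends only on $\Psi$ and two of its derivatives along the endpoint curve $u=U(T)$. Replace $\Psi$ by its Taylor polynomial about that curve:

$$
\hat\Psi=\sum_{j=0}^2\frac{[u-U(T)]^j}{j!}\,(\partial_u^j\Psi)\big(T,U(T)\big),\qquad\hat w=\partial_T^3\hat\Psi . \tag{22}
$$

The function $\hat\Psi$ is also $O((T-T_0)^3)$, so Eq. (21) applies to it. The difference $\Psi-\hat\Psi$ is $[u-U(T)]^3$ times a smooth function, and it contributes nothing. Hence $R_\alpha[\hat w]=R_\alpha[w]$.

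The new weight is a quadratic polynomial in $u=U(T)\cos\theta$, with bounded coefficients on $[T_0,T_1]$. It contains only $\ell=0,1,2$, which gives the first row of Table 4. Expanding in $u^2-U^2$ instead gives $\ell=0,2,4$. Expanding $\Psi/u$ in $u^2-U^2$ and multiplying by $u$ gives $\ell=1,3,5$.

For $\ell=1,2,3$, add to the weight in Eq. (22) the term $\partial_T^3\{\chi(T)[u-U(T)]^3\}$, with $\chi=\chi'=\chi''=0$ at $T_0$. Its response vanishes by Eq. (21). Its monopole is

$$
-(\chi U^3)'''-U^2(\chi U)''' .
$$

Requiring this to cancel the monopole of $\hat w$ gives a linear third-order differential equation for $\chi$. The leading coefficient $-2U^3$ never vanishes, so the equation has a smooth solution on $[T_0,T_1]$ with these initial values. This proves the statement.

Two multipoles are not enough for the full problem, at least for the pairs $\ell=(0,1)$, $(0,2)$ and $(1,3)$. Each pair measures the moments of two powers $u^j$. Write a change in $\sum_\beta F_\beta S_\beta\,dE$ as

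$$
\big[h_0+h_1(T_m-T)+\tfrac12h_2(T_m-T)^2\big]dT_m ,
$$

where the $h_i$ are functions of $T_m$ with compact support. With $p=U^j$, the third derivative in $T$ of the change in the $u^j$ moment is

$$
-\big[h_0p''+(2h_0'-h_1)p'+(h_0''-h_1'+h_2)p\big].
$$

Two different powers of $U$ have a non-zero Wronskian. For any smooth $h_0$ we can therefore choose $h_1$ and $h_2$ so that this expression vanishes for both. The changes in the two moments vanish at large $T$, so they vanish identically, although the $F_\beta$ have changed.

### 4.3 Antineutrino Bounds and the SSM-dependent Determination

Eq. (19) gives the complete set of fluxes compatible with perfect data. At each energy,

$$
\phi_{\bar x}=\lambda,\qquad\phi_x=F_x-\lambda,\qquad\phi_{\bar e}=F_{\bar e}-\epsilon\lambda,\qquad\phi_e=F_e+\epsilon\lambda, \tag{23}
$$

where positivity requires $\max(0,-F_e/\epsilon)\le\lambda\le\min(F_x,F_{\bar e}/\epsilon)$. Every $\lambda$ in this range gives the same distribution of events, so the bounds cannot be improved.

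The electron-flavour flux $\phi_e+\phi_{\bar e}$ and the non-electron flux $F_x$ are always determined. An upper limit on $F_{\bar e}$ bounds $\phi_{\bar e}$ whatever else is present. It also bounds $\phi_{\bar x}$, more weakly by the factor $1/\epsilon\simeq25$. If $F_{\bar e}=0$, both antineutrino fluxes vanish and the composition is unique. Ref. [7] traced the difficulty of excluding $\bar\nu_{\mu,\tau}$ to $s\simeq\frac14$. Eq. (23) turns that observation into an exact degeneracy with a small $\bar\nu_e$ admixture.

The total active flux is $F_e+F_{\bar e}+F_x$, independently of $\lambda$. Elastic scattering thus supplies, at each energy, the quantity that SNO obtained from a separate neutral-current reaction. If the SSM spectrum is assumed, the sterile flux follows:

$$
\phi_s=\phi_{\rm SSM}-F_e-F_{\bar e}-F_x .
$$

Because the total does not depend on $\lambda$, knowledge of the solar flux cannot lift the remaining degeneracy.

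## 5 Conclusions

The shape of the recoil spectrum was proposed long ago as an appearance signal for low-energy solar neutrinos. For $pp$ neutrinos, its model-independent form relied on reconstructing the neutrino energy in each event. We have shown that this reconstruction is unnecessary.

The energy spectrum above 51 keV cannot by itself distinguish standard oscillations of $pp$ neutrinos from energy-dependent conversion into sterile states. Adding the quadrupole gives a sum rule which no flux of $\nu_e$, $\bar\nu_e$ and $\nu_s$ can make positive. At the energies of Table 2 and a resolution of $15^\circ$, it needs at most twice as many events as the ideal test. Its dipole–octupole form needs no model of a stationary background.

Three multipoles determine the electron-flavour, non-electron and total active fluxes at every energy above threshold, for any mixture of species. The one ambiguity that remains, Eq. (23), is shared by a perfect unpolarised detector.

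The experiment is still demanding. It needs several times $10^4$ events or more, and a sub-percent calibration of one moment of the angular response. We have not optimised the variance of the estimators of Sec. 4.2, and a realistic design must also include energy resolution and radiative corrections.
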